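# Separating Social Interactions from Correlated Effects in Discrete Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that endogenous social interactions in binary choice can be separated from unrestricted correlated effects in networks of fixed size. I study a complete-information logit game with several types of agents, in which an extremal equilibrium is played. Each type in each network has its own unobserved effect, which may depend on covariates in any way. I derive an exact identity that removes these effects. When the covariate coefficients are known, it gives own-type interaction effects in closed form with six agents of a type, and cross-type effects with eight. With fifteen agents per type and nonzero interactions, the coefficients and the entire interaction matrix, in levels, are identified and estimable at the root-$N$ rate. No instruments, panel data, variation in network size, or large-support covariates are needed.

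**Keywords:** social interaction effects, discrete choice, correlated effects, fixed effects, functional differencing, supermodular games.

## 1. Introduction

People in the same classroom, village, or workplace tend to make similar choices. They may influence one another, or they may face the same circumstances. Telling these explanations apart has been a central problem in econometrics since Manski (1993). For binary outcomes, the benchmark result is negative: Brock and Durlauf (2007) show that unobserved group effects destroy point identification.

Volpe (2026) recovers part of what is lost. He lets the influence $J_{k\ell}$ of type $\ell$ on type $k$ vary across types, and he identifies the differences $J_{k_1\ell}-J_{k_2\ell}$ by comparing types within a network. The levels, which govern social multipliers, remain unidentified. The comparison requires all types in a network to share one unobserved effect, so it cannot accommodate a teacher who is more effective with girls than with boys. His exact correction for finite networks also uses network sizes with unbounded support.

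In this paper, I identify the matrix $\mathbf J=[J_{k\ell}]$ itself, with a separate unobserved effect for every type in every network and with network sizes held fixed. The setting differs from Volpe's in one essential respect: agents respond to realized choices, as in Krauth (2006) and Soetevent and Kooreman (2007). When they respond to common expectations, as in Brock and Durlauf (2001), type-specific network effects absorb the whole interaction term. I also assume logistic tastes, a known sign pattern, and an extremal equilibrium.

In Section 2, I describe the model and its outcome probabilities. In the smallest equilibrium, two agents may both abstain even though each would adopt if the other did. These coordination failures are the source of identification.

Next, in Section 3, I show that no distribution of network effects can imitate them. Theorem 1 gives an explicit weighted sum of outcome indicators whose mean depends on the network effects only through a nonnegative factor. Theorem 2 turns this identity into formulas for $\mathbf J$. Theorem 3 identifies the covariate coefficients, even when covariates have arbitrarily small support. Theorem 4 gives a root-$N$ consistent, asymptotically normal estimator. The rank conditions are proved for every distribution of network effects.

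For continuous outcomes, correlated effects can be handled using variation in group size (Lee, 2007; Graham, 2008) or intransitive links (Bramoullé, Djebbari, and Fortin, 2009). Davezies, D'Haultfœuille, and Fougère (2009) also treat binary outcomes, in a model where latent variables interact. For discrete games, Krauth (2006) restricts the joint distribution of the unobservables. Lin, Shi, and Zheng (2026) estimate group effects as parameters under incomplete information. Honoré and de Paula (2021) allow fixed effects in entry games that are observed repeatedly. To my knowledge, no earlier result gives root-$N$ estimation of the level of interaction in a binary game with fixed effects from one cross-section of groups of bounded size.

The method belongs to the tradition of conditional logit (Chamberlain, 1980, 2010) and functional differencing (Johnson, 2004; Bonhomme, 2012). Honoré and Weidner (2025) and Dano, Honoré, and Weidner (2025) find moment conditions in dynamic logit models that lack a useful sufficient statistic. I do so in a simultaneous game. Two further ideas are borrowed. The factorization in Property 2 is familiar from the final outcomes of epidemics (Ball, 1986). The proof of Lemma 2 adds one point at a time, as in rigidity theory (Tay and Whiteley, 1985).

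## 2. Model with Unrestricted Network Effects

### 2.1. Agent Preferences

A network contains $I_k\ge2$ agents of each type $k=1,\dots,K$. Agent $i$ has type $k(i)$ and covariates $X_i\in\mathbb R^r$, and she either adopts ($\omega_i=1$) or abstains ($\omega_i=0$). In a Nash equilibrium, an agent of type $k$ chooses

$$
\omega_i=\mathbb 1\Big\{V_i+J_{kk}\bar\omega^k_{-i}+\sum_{\ell\ne k}J_{k\ell}\bar\omega^\ell\ge0\Big\},\qquad V_i=X_i'c_k+\alpha_k+\varepsilon_i. \tag{1}
$$

Here $\bar\omega^\ell$ is the realized average choice of type $\ell$, and $\bar\omega^k_{-i}$ excludes $i$. One additional adopter of type $\ell$ changes the payoff of a type-$k$ agent by

$$
\lambda_{kk}=J_{kk}/(I_k-1),\qquad \lambda_{k\ell}=J_{k\ell}/I_\ell\quad(\ell\ne k).
$$

The researcher observes the types, the covariates $X=(X_i)_i$, and the set of adopters $S$ in $N$ independent and identically distributed networks. The vector $\alpha=(\alpha_1,\dots,\alpha_K)$ is unobserved and varies across networks.

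**Assumption B.1.** *The $\varepsilon_i$ are independent standard logistic variables, independent of $(X,\alpha)$.*

The joint distribution of $(X,\alpha)$ is otherwise unrestricted. Agents may therefore sort on $\alpha$, and $\alpha_k$ may contain any contextual effect shared by type $k$.

### 2.2. Equilibrium Selection

**Assumption A.** *There are known signs $\sigma_k\in\{-1,1\}$ with $\sigma_k\sigma_\ell J_{k\ell}\ge0$ for all $k,\ell$. After the two actions are relabeled for each type with $\sigma_k=-1$, the realized outcome is the smallest Nash equilibrium.*

The sign condition is the No Negative Feedback condition of Volpe (2026), in the form given by his Lemma A.4. It allows, for example, two groups that each conform internally and differentiate from one another. Relabeling preserves (1) and Assumption B.1, because constants are absorbed by $\alpha$ and the logistic distribution is symmetric. From now on, I therefore take $\mathbf J\ge0$. Reversing every $\sigma_k$ covers the largest equilibrium.

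The smallest equilibrium is reached by best responses starting from no adoption (Granovetter, 1978; Milgrom and Roberts, 1990). It is a standard choice in empirical work on such games (Krauth, 2006; Graham and Pelican, 2023). Some restriction on selection is necessary for moment equalities to exist, even if $\alpha$ is observed.

**Property 1.** *Let $K=1$, $I_1\ge3$, and $J_{11}>0$, and fix $(X,\alpha)$. If $\mathrm E[\phi(S)\mid X,\alpha]=0$ under every equilibrium selection rule, then $\phi=0$.*

### 2.3. Outcome Probabilities

Fix a set $G$ of at least two agents of type $k$, and write $x_i=X_i'c_k$. Let $\mathcal F$ be the information in $X$, $\alpha$, and the tastes of all agents outside $G$.

Agents outside $G$ care only about how many members of $G$ adopt. Let $B_s$ be the set of adopters in their smallest equilibrium when that number is held at $s$. These sets are $\mathcal F$-measurable and increase with $s$. Define

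$$
u_s=s\lambda_{kk}+\sum_{j\in B_s}\lambda_{k,k(j)},\qquad \Delta=u_1-u_0,\qquad \gamma=e^{\Delta},\qquad \Gamma=e^{u_2-u_0}.
$$

Thus $\Delta$ is the effect of the first adopter in $G$ on the payoff of the other members, including the effect of any outsiders whom she induces to adopt. Finally, put $a=e^{\alpha_k+u_0}$ and $t_i=ae^{x_i}$.

**Property 2.** *Suppose Assumptions A and B.1 hold. For distinct $i,j\in G$ and any set $B$ of agents outside $G$,*

$$
\mathrm P(S=B\cup\{i,j\}\mid\mathcal F)=\mathbb 1\{B_2=B\}\,\frac{t_it_j\,M(t_i,t_j)}{\prod_{q\in G}(1+\Gamma t_q)}, \tag{2}
$$

*where*

$$
M(t,t')=(1+\Gamma t)(1+\Gamma t')\left[\frac{\gamma}{(1+t)(1+\gamma t')}+\frac{\gamma}{(1+\gamma t)(1+t')}-\frac1{(1+t)(1+t')}\right].
$$

*Also,*

$$
\mathrm P(S=\{i\}\mid\mathcal F)=\frac{\mathbb 1\{B_1=\emptyset\}}{\prod_{q\in G}(1+\gamma t_q)}\cdot t_i\,\frac{1+\gamma t_i}{1+t_i}. \tag{3}
$$

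The network effect rescales all the $t_i$ by a common factor. It moves the poles of $M$, but it cannot change their ratio $\gamma$. The next section extracts this ratio from the data.

## 3. Identification and Estimation of the Interaction Matrix

### 3.1. Differencing Out the Network Effects

Let $|G|=2R+4$ for an integer $R\ge0$, and suppose the numbers $w_i=e^{x_i}$, $i\in G$, are distinct. For a set $B$ of outsiders and a polynomial $p$, define

$$
\psi_{G,B}(p)=-\sum_{\{i,j\}\subset G}\mathbb 1\{S=B\cup\{i,j\}\}\,\frac{(w_iw_j)^{R-1}\;p\big(\cosh(x_i-x_j)\big)}{\prod_{q\in G\setminus\{i,j\}}(w_i-w_q)(w_j-w_q)}. \tag{4}
$$

This statistic depends only on the data and on $c_k$.

**Theorem 1.** *Suppose Assumptions A and B.1 hold. For every polynomial $p$ of degree at most $R$,*

$$
\mathrm E[\psi_{G,B}(p)\mid\mathcal F]=\mathbb 1\{B_2=B\}\cdot D\cdot p(\cosh\Delta), \tag{5}
$$

*where*

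$$
D=\frac{a^{2R+6}\,\gamma^{R+1}(\gamma-1)^2(\Gamma-1)(\Gamma-\gamma)}{\prod_{q\in G}(1+t_q)(1+\gamma t_q)(1+\Gamma t_q)}\ge0 .
$$

*The factor $D$ does not depend on $p$, and it is strictly positive if $J_{kk}>0$.*

The proof is short, so I give it here.

*Proof.* Let $g=|G|$, $\Pi(t)=\prod_{q\in G}(t-t_q)$, and $E_\beta=\prod_{q\in G}(1+\beta t_q)$. Write $\dot\Pi$ for the derivative of $\Pi$. For a polynomial $L$ of degree at most $g-1$, Lagrange interpolation at the point $-1/\beta$ gives

$$
\sum_{i\in G}\frac{L(t_i)}{\dot\Pi(t_i)(1+\beta t_i)}=\frac{(-\beta)^{g-1}L(-1/\beta)}{E_\beta}. \tag{6}
$$

Define

$$
L(t,t')=(t-t')^2(1+\Gamma t)(1+\Gamma t')\,(tt')^R\,p\Big(\frac{t^2+t'^2}{2tt'}\Big).
$$

This is a symmetric polynomial of degree at most $2R+3=g-1$ in each variable, and it vanishes when $t=t'$.

The weights in (4) are homogeneous of degree $-(2R+6)$ in $w$. Also,

$$
\dot\Pi(t_i)\dot\Pi(t_j)=-(t_i-t_j)^2\prod_{q\ne i,j}(t_i-t_q)(t_j-t_q).
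$$

By (2), the left side of (5) therefore equals $\mathbb 1\{B_2=B\}\,a^{2R+6}/E_\Gamma$ times

$$
\sum_{i\in G}\sum_{j\in G}\frac{L(t_i,t_j)}{\dot\Pi(t_i)\dot\Pi(t_j)}\left[\frac{\gamma}{(1+t_i)(1+\gamma t_j)}-\frac{1}{2(1+t_i)(1+t_j)}\right].
$$

Apply (6) in each variable. The second term gives a multiple of $L(-1,-1)=0$. The first gives $\gamma^gL(-1,-1/\gamma)/(E_1E_\gamma)$, where

$$
L(-1,-1/\gamma)=\gamma^{-R-3}(\gamma-1)^2(\Gamma-1)(\Gamma-\gamma)\,p(\cosh\Delta).
$$

This proves (5). The claims about the sign of $D$ follow from $\gamma\ge e^{\lambda_{kk}}$ and $\Gamma/\gamma\ge e^{\lambda_{kk}}$. ∎

Averaging (5) over the unobservables gives

$$
\mathrm E[\psi_{G,B}(p)\mid X]=\int p\,d\nu_{B},\qquad \nu_B(\cdot)=\mathrm E\big[\mathbb 1\{B_2=B\}\,D\,\mathbb 1\{\cosh\Delta\in\cdot\}\mid X\big]. \tag{7}
$$

The data thus reveal the first $R$ moments of a positive measure $\nu_B$. The network effects determine its weights, but its possible support points depend only on $\mathbf J$. Any $p$ that vanishes at these points yields a moment condition free of $\alpha$. When $K=1$, for example, $\Delta$ takes at most $|B|+1$ values. Outcomes in which between two agents and a third of the network adopt then all enter such conditions.

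### 3.2. Identification with Known Covariate Coefficients

Suppose for now that $c_k$ is known. Fix a value of $X$ at which the indices $x_i$ of the type-$k$ agents are distinct. Write $\Psi_{R,B}(p)=\mathrm E[\psi_{G,B}(p)\mid X]$ for any $G$ of size $2R+4$, and let $y$ denote the argument of $p$.

**Theorem 2.** *Suppose Assumptions A and B.1 hold.*

*(i) If $I_k\ge4$, then $\Psi_{0,\emptyset}(1)$ is zero when $J_{kk}=0$ and positive when $J_{kk}>0$.*

*(ii) If $I_k\ge6$, then $J_{kk}$ is identified. When it is positive,*

$$
\cosh\lambda_{kk}=\frac{\Psi_{1,\emptyset}(y)}{\Psi_{1,\emptyset}(1)}.
$$

*(iii) If $I_k\ge8$, $J_{kk}>0$, and $J_{\ell k}>0$ for some $\ell\ne k$, then $J_{k\ell}$ is identified. Let $j$ be an agent of type $\ell$, and let $y_0=\cosh\lambda_{kk}$. Then $J_{k\ell}=0$ if $\Psi_{2,\{j\}}(y-y_0)=0$. Otherwise,*

$$
\cosh(\lambda_{kk}+\lambda_{k\ell})=\frac{\Psi_{2,\{j\}}\big(y(y-y_0)\big)}{\Psi_{2,\{j\}}(y-y_0)}.
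$$

*(iv) If $\mathbf J$ is irreducible with a positive diagonal and $I_k\ge2^{K+2}+2$, then row $k$ of $\mathbf J$ is identified.*

Part (iii) identifies a cross-type effect even though $\alpha_k$ and $\alpha_\ell$ may be related in any way. It does so through feedback. With positive probability, one member of $G$ induces agent $j$ to adopt, and $j$ in turn induces a second member. Part (iv) allows this feedback to run through other types.

Theorem 1 holds network by network, so it also applies when $\mathbf J$ is random, provided the tastes are independent of $(X,\alpha,\mathbf J)$. The ratio in part (ii) is then an average of $\cosh\lambda_{kk}$ with nonnegative weights.

### 3.3. Identification with Unknown Covariate Coefficients

A wrong value of $c_k$ might be offset by a wrong value of $\mathbf J$ and a different distribution of $\alpha$ at each $X$. To exclude this, I use the following assumption.

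**Assumption B.2.** *$c_k\ne0$, and the covariates of the type-$k$ agents have a joint density.*

Let $G=\{1,\dots,15\}$ consist of type-$k$ agents, with covariates $X_G$. Collect the probabilities $\mathrm P(S=\{i,j\}\mid X_G)$, $i<j$, in a vector $P(X_G)\in\mathbb R^{105}$. For $\lambda>0$ and $\gamma=e^\lambda$, define

$$
f(\xi)=\left(\frac{e^\xi(\gamma^2e^\xi-1)}{(1-e^\xi)(1-\gamma e^\xi)},\ \frac{e^\xi(\gamma e^\xi-1)}{\gamma-e^\xi}\right).
$$

Let $\mathbf F(c,\lambda)$ be the $105\times30$ matrix that maps $(z_1,\dots,z_{15})\in(\mathbb R^2)^{15}$ to the vector with entries

$$
z_i\cdot f(x_j-x_i)+z_j\cdot f(x_i-x_j),\qquad i<j,
$$

where $x_i=X_i'c$. For $c\ne0$, it is well defined for almost every $X_G$.

**Lemma 1.** *Under Assumptions A, B.1, and B.2, $P(X_G)$ almost surely lies in the column space of $\mathbf F(c_k,\lambda_{kk})$. If $\lambda_{kk}=0$, it lies in the column space of $\mathbf F(c_k,\lambda)$ for every $\lambda>0$.*

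The network effects can thus move $P$ only within a space of dimension 30. The next lemma shows that these spaces are separated, both globally and to first order.

**Lemma 2.** *Let $c,\tilde c\ne0$ and $\lambda,\tilde\lambda>0$. Each of the following matrices has full column rank for almost every $X_G$:*

*(i) $[\mathbf F(c,\lambda),\mathbf F(\tilde c,\tilde\lambda)]$, if $\tilde c\ne\pm c$;*

*(ii) $[\mathbf F(c,\lambda),\delta\mathbf F]$, where $\delta\mathbf F$ is the derivative of $\mathbf F$ in any direction $(\delta c,\delta\lambda)$ with $\delta c\ne0$.*

**Theorem 3.** *Suppose Assumptions A, B.1, and B.2 hold. Then $c_k$ is identified if either:*

*(i) $I_k\ge15$; or*

*(ii) $X_1-X_2$ has support $\mathbb R^r$ for two agents $1,2$ of type $k$.*

*In either case, Theorem 2 applies without prior knowledge of $c_k$.*

### 3.4. A Root-$N$ Estimator

I estimate one row at a time. Let $\theta=(c,\lambda_{k1},\dots,\lambda_{kK})$ range over a compact set $\Theta$ on which $c\ne0$ and every $\lambda_{k\ell}$ is positive. Take subsets $G_6,G_8\subset G$ of sizes six and eight, and one agent $j_\ell$ of each type $\ell\neq k$.

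Let $Y=(\mathbb 1\{S=\{i,j\}\})_{i<j}$. Let $\mathbf M(\theta)$ be the projection onto the orthogonal complement of the column space of $\mathbf F=\mathbf F(c,\lambda_{kk})$. Let $\bar{\mathbf F}$ be $\mathbf F$ multiplied by the product of the denominators of all its entries, and put $\Upsilon=\prod_{i<j}(w_i-w_j)$. Define

$$
\mu(\theta)=e^{-\|X_G\|^2}
\begin{pmatrix}
\det(\bar{\mathbf F}'\bar{\mathbf F})\,\mathbf M(\theta)Y\\[2pt]
\Upsilon\,\psi_{G_6,\emptyset}(y-\cosh\lambda_{kk})\\[2pt]
\Big[\Upsilon\,\psi_{G_8,\{j_\ell\}}\big((y-\cosh\lambda_{kk})(y-\cosh(\lambda_{kk}+\lambda_{k\ell}))\big)\Big]_{\ell\ne k}
\end{pmatrix}. \tag{8}
$$

The scalar factors only remove singularities and keep $\mu$ bounded.

As in Domínguez and Lobato (2004), I use enough instruments to preserve the conditional moment restrictions. Enumerate the boxes $C_1,C_2,\dots\subset\mathbb R^{15r}$ with rational corners, and define the square-summable sequence

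$$
\mu^*(\theta)=\big(2^{-b}\,\mathbb 1\{X_G\in C_b\}\,\mu(\theta)\big)_{b\ge1}.
$$

To distinguish $c$ from $-c$, also define

$$
\pi(\theta)=\big(\mathbb 1\{S=\{2\}\}-\mathbb 1\{S=\{1\}\}\big)\tanh\big((X_1-X_2)'c\big).
$$

With bars denoting averages over networks, let $\hat\theta$ minimize

$$
\|\bar\mu^*(\theta)\|^2+\max\{\bar\pi(\theta),0\}^2\quad\text{over }\Theta .
$$

**Theorem 4.** *Suppose Assumptions A, B.1, and B.2 hold, $I_k\ge15$, all entries of $\mathbf J$ are nonzero, and the true value $\theta_0$ is interior to $\Theta$. For every conditional distribution of $\alpha$ given $X$, the derivative $H=\partial_\theta\mathrm E[\mu^*(\theta_0)]$ is injective, and*

$$
\sqrt N(\hat\theta-\theta_0)\ \xrightarrow{d}\ \mathcal N\big(0,\ (H'H)^{-1}\operatorname{Var}(H'\mu^*(\theta_0))(H'H)^{-1}\big).
$$

*If the conditions hold for every $k$, the estimators of all rows are jointly asymptotically normal.*

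The theorem concerns the rate of convergence and does not guarantee precision in small samples. For weak interactions, $D$ is of fourth order in the $\lambda$'s, and outcomes with two or three adopters can be rare.

## 4. Conclusion

When agents respond to realized choices and play an extremal equilibrium, unobserved network effects need not prevent identification of social interactions in a logit model. The interaction matrix can be recovered in levels, at the parametric rate, from networks of fixed size in which every type has its own unrestricted effect.

Several questions remain. I do not claim that the network sizes used here are minimal, and I have not derived the efficient combination of the moments in Theorem 1. Property 1 rules out moment equalities under unrestricted selection, but it leaves open intermediate cases, such as an unknown mixture of the two extremal equilibria.

## Appendix

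**Proof of Property 1.** Write $\lambda=\lambda_{11}$, and take $B\subset B'$ with $|B'\setminus B|\ge2$. Consider the event on which:

- $V_i>0$ for $i\in B$;
- $-\lambda(|B'|-1)<V_i<-\lambda|B|$ for $i\in B'\setminus B$;
- $V_i<-\lambda I_1$ for all other $i$.

This event has positive probability, and on it both $B$ and $B'$ are equilibria. Switching the selection between them on this event shows that $\phi(B)=\phi(B')$.

Every set with at least two elements is linked in this way to $\emptyset$, and every singleton is linked to the whole network. Hence $\phi$ is constant, and the constant is zero. ∎

**Proof of Property 2.** Start with no adopters in $G$. Whenever $s$ members have adopted, let the outsiders play $B_s$, and add every remaining member with $V_i+u_s\ge0$. Stop when no member is added.

Since $\mathbf J\ge0$, induction shows that everyone who adopts along this path adopts in every equilibrium. The final profile is itself an equilibrium, since payoffs only rise along the path. It is therefore the smallest one.

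It follows that $S=B\cup\{i,j\}$ if and only if $B_2=B$, every $q\in G\setminus\{i,j\}$ has $V_q+u_2<0$, and

$$
\max(V_i,V_j)+u_0\ge0,\qquad \min(V_i,V_j)+u_1\ge0.
$$

Given $\mathcal F$, the $V_q$ with $q\in G$ are independent. The probabilities that $V_q+u_s\ge0$ for $s=0,1,2$ are $\Lambda(t_q)$, $\Lambda(\gamma t_q)$, and $\Lambda(\Gamma t_q)$, where $\Lambda(t)=t/(1+t)$. By inclusion–exclusion, the displayed event has probability

$$
\Lambda(t_i)\Lambda(\gamma t_j)+\Lambda(\gamma t_i)\Lambda(t_j)-\Lambda(t_i)\Lambda(t_j).
$$

Multiplying by $\prod_{q\ne i,j}(1+\Gamma t_q)^{-1}$ gives (2).

Similarly, $S=\{i\}$ if and only if $B_1=\emptyset$, $V_i+u_0\ge0$, and $V_q+u_1<0$ for all other $q\in G$. This gives (3). ∎

**Proof of Theorem 2.** *Parts (i) and (ii).* The event $B_2=\emptyset$ has positive probability given $(X,\alpha)$. On it, $\Delta=\lambda_{kk}$ and $\Gamma=\gamma^2$. So $\nu_\emptyset$ is zero if $J_{kk}=0$, and otherwise it is a positive mass at $\cosh\lambda_{kk}$. Both parts follow from (7).

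*Part (iii).* In general,

$$
\Delta=\lambda_{kk}+\sum_{j\in B_1\setminus B_0}\lambda_{k,k(j)}. \tag{9}
$$

Hence $\nu_{\{j\}}$ is supported on $y_0$ and $y_1=\cosh(\lambda_{kk}+\lambda_{k\ell})$. If $V_j\in(-\lambda_{\ell k},0)$ and all other outsiders have sufficiently negative payoffs, then $B_0=\emptyset$ and $B_1=B_2=\{j\}$. So $y_1$ has positive mass. The two moments in the statement equal $\nu_{\{j\}}(\{y_1\})(y_1-y_0)$ and $y_1$ times this quantity.

*Part (iv).* Part (ii) gives $J_{kk}$. Fix $\ell\ne k$. Let $B$ contain one agent of every type other than $k$, and let $B^+$ add a second agent of type $\ell$. Take $R=2^{K+1}-1$.

By (9), each of $\nu_B$ and $\nu_{B^+}$ has at most $2^K$ atoms. For two observationally equivalent models, the difference between the corresponding measures has at most $2^{K+1}$ atoms and annihilates all polynomials of degree at most $R$. It is therefore zero, so both measures are identified.

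Let $\eta$ be the smallest positive $\lambda_{k'\ell'}$. Suppose every $j\in B$ has $V_j\in(-\eta,0)$ and all other outsiders have sufficiently negative payoffs. Then $B_0=\emptyset$, and irreducibility gives $B_1=B_2=B$. The same argument applies to $B^+$. The largest atoms of the two measures are therefore $\cosh\Delta^*$ and $\cosh(\Delta^*+\lambda_{k\ell})$, where $\Delta^*=\sum_{\ell'}\lambda_{k\ell'}$. These determine $\lambda_{k\ell}$. ∎

**Proof of Lemma 1.** On the event $B_2=\emptyset$, we have $\gamma=e^{\lambda_{kk}}$ and $\Gamma=\gamma^2$. Suppose first that $\kappa=\gamma-1>0$. Expanding $M$ gives

$$
M(t,t')=\gamma^4-\frac{\gamma^3\kappa}{1+\gamma t}-\frac{\gamma^3\kappa}{1+\gamma t'}-\frac{\kappa^2(1+\gamma)^2}{(1+t)(1+t')}+\frac{\kappa^2\gamma(1+\gamma)}{(1+t)(1+\gamma t')}+\frac{\kappa^2\gamma(1+\gamma)}{(1+\gamma t)(1+t')}.
$$

Apply the identity

$$
\frac1{(1+b)(1+b')}=\frac1{b-b'}\left(\frac b{1+b}-\frac{b'}{1+b'}\right)
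$$

to the last three terms. With $\xi=\log(t'/t)$, this yields

$$
tt'M(t,t')=\gamma^4tt'+h(t)\cdot f(\xi)+h(t')\cdot f(-\xi),\qquad h(t)=\left(\frac{\kappa^2(1+\gamma)t^2}{1+t},\ \frac{\kappa\gamma^2t^2}{1+\gamma t}\right). \tag{10}
$$

Scale $(t,t')$ by $\epsilon$, divide by $\epsilon^2$, and let $\epsilon\to0$. Since $M(0,0)=2\gamma-1\ne\gamma^4$, the vector $(t_it_j)_{i<j}$ lies in the column space of $\mathbf F$. By (10) and (2), so does the vector of probabilities conditional on $\mathcal F$. Averaging given $X_G$ preserves this.

If $\lambda_{kk}=0$, then $M=1$, and $P$ is proportional to $(w_iw_j)_{i<j}$. As just shown, this vector lies in the column space for every $\lambda>0$. ∎

**Proof of Lemma 2.** The proof reduces the rank condition to a functional equation and then examines its poles.

*Step 1: a rank criterion.* Let $\phi:\mathbb C\to\mathbb C^4$ be meromorphic. Suppose that, for all $\tau\in\mathbb C$ and $\zeta\in\mathbb C^4$,

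$$
\zeta\cdot\phi(\xi)+e^{\tau\xi}\,\zeta\cdot\phi(-\xi)\equiv0\quad\Longrightarrow\quad\zeta=0. \tag{11}
$$

I claim that, for $g=15$ and almost every $x\in\mathbb R^g$, the system

$$
z_i\cdot\phi(x_j-x_i)+z_j\cdot\phi(x_i-x_j)=0,\qquad 1\le i<j\le g, \tag{12}
$$

has only the zero solution $z\in(\mathbb C^4)^g$.

The rank of a meromorphic matrix is constant off a null set. Let $d_g$ be the corresponding dimension of the solution space of (12).

By (11), the components of $\phi$ are linearly independent. Its values at four generic points are therefore linearly independent. Hence the equations linking a point $j>4$ to points $1,\dots,4$ determine $z_j$ from $z_1,\dots,z_4$. For $g\ge4$, restricting a solution from $g+1$ points to $g$ points is thus injective, and $d_{g+1}\le d_g$.

For $g=5$, group the equations by their larger index $j$. The system is block triangular, and the block multiplying $z_j$ has $j-1\le4$ independent rows. So $d_5=20-10=10$.

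Suppose $d_{15}>0$. Then $d_{g+1}=d_g>0$ for some $5\le g\le14$, and restriction from $g+1$ to $g$ generic points is bijective. By Fubini's theorem, fix $x_1,\dots,x_g$ so that all configurations below are generic for almost every $(\xi,\xi')$. Fix a nonzero solution $z$ on these points.

Let $Z(\xi)$ solve the four equations linking a new point $\xi$ to points $1,\dots,4$. By Cramer's rule, $Z$ is meromorphic. By bijectivity, $(z,Z(\xi))$ solves (12) on $(x_1,\dots,x_g,\xi)$. In particular $Z\not\equiv0$, since otherwise $z_i\cdot\phi(\xi-x_i)\equiv0$ for every $i$, which forces $z=0$.

Now $(z_1,\dots,z_{g-1},Z(\xi))$ is a solution on $g$ points, so it extends to a further point $\xi'$. Since $g-1\ge4$, the extension is $Z(\xi')$. Therefore

$$
Z(\xi)\cdot\phi(\xi'-\xi)+Z(\xi')\cdot\phi(\xi-\xi')\equiv0. \tag{13}
$$

The meromorphic solutions of (13) form a space of dimension at most 16. Indeed, among any 17 solutions, some nontrivial combination vanishes at four chosen generic points, and (13) forces it to vanish identically.

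Applying $\partial_\xi+\partial_{\xi'}$ to (13) shows that this space is closed under differentiation. It therefore contains an eigenfunction $Z(\xi)=\zeta e^{\tau\xi}$ with $\zeta\ne0$. This contradicts (11) and proves the claim.

*Step 2: exponential solutions for $f$.* For $\zeta\in\mathbb C^2$, put

$$
\Phi_{\zeta,\tau}(\xi)=\zeta\cdot f(\xi)+e^{\tau\xi}\,\zeta\cdot f(-\xi).
$$

I claim the following. If $\zeta\ne0$ and $\Phi_{\zeta,\tau}$ is holomorphic at $2\pi\mathrm i$ and $\lambda+2\pi\mathrm i$, then $\tau$ is an integer. Moreover, $\Phi_{\zeta,\tau}$ is then a nonzero Laurent polynomial in $e^\xi$ whose extreme exponents are $1$ and $\tau-1$.

Modulo $2\pi\mathrm i$, the component $f_1$ has simple poles at $0$ and $-\lambda$, and its residue at $-\lambda$ is $-1$. The component $f_2$ has a simple pole at $\lambda$, with residue $-(\gamma^2-1)$. The two holomorphy conditions give

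$$
\zeta_1(1-e^{2\pi\mathrm i\tau})=0,\qquad (\gamma^2-1)\zeta_2=e^{\tau(\lambda+2\pi\mathrm i)}\zeta_1.
$$

So $\zeta_1\ne0$, $\tau$ is an integer, and $\zeta_2/\zeta_1>0$.

The function $\Phi_{\zeta,\tau}$ is now rational in $e^\xi$, and it satisfies $\Phi_{\zeta,\tau}(\xi)=e^{\tau\xi}\Phi_{\zeta,\tau}(-\xi)$. It has no poles at $0$ or $\lambda$, and by this symmetry none at $-\lambda$. Hence it is a Laurent polynomial in $e^\xi$.

As $\xi\to+\infty$, its two terms are asymptotic to

$$
-\gamma\zeta_2e^\xi\qquad\text{and}\qquad-(\zeta_1+\zeta_2/\gamma)e^{(\tau-1)\xi}.
$$

These cannot cancel, since $\zeta_2/\zeta_1>0$. The largest exponent is thus $\max(1,\tau-1)$. By symmetry, the smallest is $\min(1,\tau-1)$.

In particular, $\Phi_{\zeta,\tau}\equiv0$ implies $\zeta=0$.

*Step 3: part (i).* After clearing denominators, each maximal minor is analytic in $X_G$. It therefore suffices to find one value of $X_G$ with full rank.

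Since $\tilde c\ne\pm c$, there is a vector $v$ with $v'c=1$ and $v'\tilde c=\rho$, where $0<|\rho|<1$, after exchanging the two parameter values if necessary. Set $X_i=x_iv$. Apply Step 1 to $\phi(\xi)=(f(\xi),\tilde f(\rho\xi))$, where tildes refer to $\tilde\lambda$. The equation in (11) reads

$$
\Phi_{\zeta,\tau}(\xi)+\tilde\Phi_{\tilde\zeta,\tau/\rho}(\rho\xi)\equiv0.
$$

The poles of the second term have imaginary parts in $(2\pi/|\rho|)\mathbb Z$. The first term is therefore holomorphic on the line $\operatorname{Im}\xi=2\pi$.

Suppose $\zeta\ne0$. By Step 2, $\tau$ is an integer, and the first term is a nonzero exponential sum with extreme exponents $\{1,\tau-1\}$. The second term is then entire and nonzero, so Step 2 shows that its extreme exponents are $\{\rho,\tau-\rho\}$. These two sets must agree. This forces $\tau=1+\rho$, which is not an integer.

Hence $\zeta=0$. Step 2 then gives $\tilde\zeta=0$, so (11) holds.

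*Step 4: part (ii).* Choose $v$ with $v'c=1$ and $v'\delta c=\rho\ne0$, and again set $X_i=x_iv$. Apply Step 1 to

$$
\phi(\xi)=\big(f(\xi),\ \rho\xi\dot f(\xi)+\delta\lambda\,\partial_\lambda f(\xi)\big),
$$

with coefficient vector $(\zeta,\eta)\in\mathbb C^2\times\mathbb C^2$. Clear denominators in the equation in (11). The functions $e^{b\xi}$ and $\xi e^{b\xi}$, $b\in\mathbb C$, are linearly independent. So the terms multiplied by $\xi$ must vanish on their own:

$$
\eta\cdot\dot f(\xi)=e^{\tau\xi}\,\eta\cdot\dot f(-\xi). \tag{14}
$$

Comparing poles at $\lambda$ shows that $\eta_1=0$ if and only if $\eta_2=0$. Suppose both are nonzero. At the origin, $\eta\cdot\dot f$ has a double pole with zero residue, so (14) forces $\tau=0$. Then $\eta\cdot\dot f$ is even. This is impossible, because it tends to zero at $-\infty$ and is asymptotic to $-\gamma\eta_2e^\xi$ at $+\infty$.

Thus $\eta=0$. What remains is $\Phi_{\zeta,\tau}\equiv0$, so $\zeta=0$ and (11) holds. ∎

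**Proof of Theorem 3.** Let $P_i=\mathrm P(S=\{i\}\mid X_G)>0$, where $G$ contains agents $1$ and $2$. In (3), the first factor is common to all members of $G$. On the event $B_1=\emptyset$, we have $\gamma=e^{\lambda_{kk}}$, and the function $(1+\gamma t)/(1+t)$ is nondecreasing with values in $[1,\gamma]$. Hence

$$
\operatorname{sgn}(P_1-P_2)=\operatorname{sgn}(x_1-x_2),\qquad \big|\log(P_1/P_2)-(x_1-x_2)\big|\le\lambda_{kk}. \tag{15}
$$

Consider two observationally equivalent models with coefficients $c$ and $\tilde c$.

In case (ii), (15) implies that $(X_1-X_2)'(c-\tilde c)$ is almost surely bounded. So $c=\tilde c$.

In case (i), the first part of (15) excludes $\tilde c=-c$. Suppose $\tilde c\ne\pm c$. By Lemma 1, the nonzero vector $P(X_G)$ lies in the column spaces of both $\mathbf F(c,\lambda)$ and $\mathbf F(\tilde c,\tilde\lambda)$ for some $\lambda,\tilde\lambda>0$. This contradicts Lemma 2(i).

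Finally, Assumption B.2 ensures that the indices $x_i$ are almost surely distinct, as Theorem 2 requires. ∎

**Proof of Theorem 4.** *Smoothness.* The first component of (8) uses

$$
\det(\bar{\mathbf F}'\bar{\mathbf F})\,\mathbf M=\det(\bar{\mathbf F}'\bar{\mathbf F})\,\mathbf I-\bar{\mathbf F}\operatorname{adj}(\bar{\mathbf F}'\bar{\mathbf F})\bar{\mathbf F}'.
$$

In the other components, $\Upsilon$ cancels the denominators in (4). So each entry of $\mu$ is $e^{-\|X_G\|^2}$ times a polynomial in the $e^{\pm X_i'c}$ and $e^{\pm\lambda_{k\ell}}$. It follows that $\mu^*$ and its first two derivatives are uniformly bounded on $\Theta$. Also, $\pi$ is bounded and continuous in $\theta$. The sample criterion therefore converges uniformly in probability, as does the derivative of $\bar\mu^*$.

For each $\theta$, the factors $\Upsilon$ and $\det(\bar{\mathbf F}'\bar{\mathbf F})$ are almost surely nonzero, the latter by Lemma 2.

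*Consistency.* The boxes determine a finite signed measure. So $\mathrm E[\mu^*(\theta)]=0$ if and only if $\mathrm E[\mu(\theta)\mid X_G]=0$ almost surely. Lemma 1 and Theorem 1 show that this holds at $\theta_0$, and (15) gives $\mathrm E[\pi(\theta_0)]<0$.

Conversely, suppose the population criterion vanishes at $\theta$. The first component of (8) and Lemma 2(i) give $c=\pm c_k$. The negative sign is excluded, since it makes $\mathrm E[\pi(\theta)]>0$. Given $c=c_k$, the proofs of Theorem 2(ii) and (iii) show that the other components determine $\lambda_{kk}$ and then each $\lambda_{k\ell}$. Hence $\theta=\theta_0$, and $\hat\theta$ is consistent.

*Rank.* Suppose $H\delta=0$. Then the derivative of $\mathrm E[\mu(\theta)\mid X_G]$ at $\theta_0$ in direction $\delta$ vanishes almost surely.

By Lemma 1, $P(X_G)=\mathbf F(\theta_0)z$ for some $z\ne0$. Thus

$$
\mathbf M(\theta)P=-\mathbf M(\theta)\big[\mathbf F(\theta)-\mathbf F(\theta_0)\big]z.
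$$

The derivative of the first component is therefore a nonzero multiple of $\mathbf M(\theta_0)(\delta\mathbf F)z$. By Lemma 2(ii), this is nonzero unless $\delta c=0$.

Given $\delta c=0$, (7) shows that the derivative of the second component is a nonzero multiple of $\sinh(\lambda_{kk})\,\delta\lambda_{kk}$. So $\delta\lambda_{kk}=0$. The derivative of the component indexed by $\ell$ is then a nonzero multiple of

$$
\big[\cosh(\lambda_{kk}+\lambda_{k\ell})-\cosh\lambda_{kk}\big]\sinh(\lambda_{kk}+\lambda_{k\ell})\,\delta\lambda_{k\ell}.
$$

So $\delta\lambda_{k\ell}=0$ for every $\ell$, and $H$ is injective.

*Limit distribution.* With probability approaching one, $\hat\theta$ is interior and the term involving $\bar\pi$ vanishes in a neighborhood of $\theta_0$. Also $\|\bar\mu^*(\theta_0)\|=O_p(N^{-1/2})$, since $\mu^*(\theta_0)$ is bounded with mean zero. Expanding the first-order condition gives

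$$
\sqrt N(\hat\theta-\theta_0)=-(H'H)^{-1}\sqrt N\,H'\bar\mu^*(\theta_0)+o_p(1).
$$

The vector $H'\mu^*(\theta_0)$ is finite-dimensional and bounded, so the central limit theorem applies. Stacking these expansions over $k$ gives joint normality. ∎
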